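\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of quantitative uniqueness]{A short proof of quantitative uniqueness for the fractional heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35A02, 35B60, 35K05}

\begin{abstract}
Arya and Banerjee bounded the vanishing order of solutions of $(\partial_t-\Delta)^su=Vu$, $s\in[1/2,1)$, by $C_1\|V\|_{C^1}^{1/2s}+C_2$. We give a short proof of their theorem that needs no Carleman estimate, no H\"older regularity theory and no compactness argument. It consists of one frequency computation in similarity variables and one application of the two-constants theorem to a power series. It yields an $L^2$ lower bound, with an explicit $C_2$, for all radii below a threshold depending only on $n$ and $s$.
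\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the statement of the main result}

To bound the vanishing order of a function at a point by $A$ is to show that its size on small balls of radius $\rho$ around the point is at least a multiple of $\rho^A$. For a Laplace eigenfunction on a compact manifold, Donnelly and Fefferman \cite{DF} proved that $A$ can be taken proportional to the square root of the eigenvalue. For $\Delta u=Vu$, Bakri \cite{Bk} and Zhu \cite{Zh1} showed that the Lipschitz norm of $V$ plays the part of the eigenvalue. Zhu \cite{Zh2} then treated parabolic equations. R\"uland \cite{Ru} treated $(-\Delta)^su=Vu$, where the square root becomes the power $1/2s$.

This note concerns solutions $u\in\Dom(H^s)=\{u\in L^2(\R^{n+1}): H^su\in L^2(\R^{n+1})\}$ of
\begin{equation}\label{eq}
H^su=Vu\quad\text{in }\R^n\times\R,\qquad H=\partial_t-\Delta,\quad s\in[1/2,1).
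\end{equation}
Throughout, $u$ and $V$ are real-valued, and $V$ is a $C^1$ function with
\[
\|V\|_{C^1}=\|V\|_{L^\infty}+\|\n_xV\|_{L^\infty}+\|V_t\|_{L^\infty}<\infty .
\]
Our aim is a simple proof of the main theorem of \cite{AB}.

\begin{thrm}[Arya and Banerjee]\label{main}
Suppose that $u\not\equiv0$ solves \eqref{eq} and $\|u\|_{L^2(\R^{n+1})}\le1$. There are positive constants $C_1=C_1(n,s)$ and $C_2=C_2(n,s,u)$ for which
\[
\|u\|_{C^2(B_\rho\times(-2,2))}\ge C_1\rho^{A_0},\qquad A_0=C_1\|V\|_{C^1}^{1/2s}+C_2,
\]
whenever $\rho$ is sufficiently small. The norm on the left is the sum of the $L^\infty$ norms of $u$, $\n_xu$, $\n_x^2u$ and $u_t$.
\end{thrm}

We deduce it from a more precise statement. Let $U(x,y,t)$ be the extension of $u$ to $y>0$, recalled in \eqref{poisson} below, and let $\mathbb B_1=\{(x,y):|x|^2+y^2<1,\ y>0\}$. Put
\[
m=\int_{\mathbb B_1\times(-1,1)}U^2\,y^{1-2s}\,dx\,dy\,dt .
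\]

\begin{thrm}\label{main2}
There are $C,\rho_0>0$, depending only on $n$ and $s$, with the following property. If $u$ is as in Theorem \ref{main}, then $m>0$, and for $0<\rho\le\rho_0$
\[
\|u\|_{L^2(B_\rho\times(-2,2))}\ge\rho^{A},\qquad A=C\Big(1+\|V\|_{C^1}^{1/2s}+\log^+\frac1m\Big).
\]
\end{thrm}

\begin{rmrk}
Theorem \ref{main2} also contains the second theorem of \cite{AB}, an $L^2$ bound for $V\in C^2$. The constant $C_2$ produced in \cite{AB} is at least of order $1/m$, while ours is logarithmic in $m$. The additional H\"older condition on $\n_xV$ imposed there for $s=1/2$ is not needed. We do use that \eqref{eq} holds in the whole space, as both theorems of \cite{AB} assume. The variant for local solutions mentioned in a remark of that paper is not treated here.
\end{rmrk}

The proof in \cite{AB} rests on two Carleman estimates for $U$. One has a singular radial weight and controls the vanishing order in the bulk. The other, modelled on an estimate of R\"uland and Salo \cite{RS}, transfers this control to $\{y=0\}$. Each is followed by a delicate cutoff argument in time, and the proof also needs H\"older estimates for derivatives of $U$ up to the boundary. The closest later work we know is that of Banerjee and Ghosh \cite{BGh}. They obtain the exponent $\|V\|_{C^1}^{1/2s}$ in $L^2$ for local solutions, on shrinking space-time cylinders, and for all $s\in(0,1)$. Their proof combines a Gaussian Carleman estimate with a monotonicity lemma in time, a compactness argument and a blow-up, and the admissible radii depend on $u$ in an implicit way.

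Our proof has three steps. Let $\la$ be a large parameter comparable to $A$.

\medskip

\emph{Step 1:} We write $U$ in similarity variables about a point $(0,t_0)$, starting at time $t_0-\frac1{2\la}$. On so short an interval the potential is a small perturbation, and the Gaussian frequency can grow by at most a factor $e$. Averaging over $t_0$ gives a point where the frequency is $O(\la)$ at the start, and hence at all smaller scales.

\medskip

\emph{Step 2:} In these variables the problem without potential has the spectrum $\{0,1,2,\dots\}$. The boundary values of its solutions are therefore power series in the scale. If $u$ is small, the two-constants theorem makes the first $O(\la)$ coefficients of such a series small, and with them the first $O(\la)$ spectral components of $U$. By Step 1 these components carry half of the mass, so $u$ cannot be too small.

\medskip

\emph{Step 3:} We use the resulting lower bound at the scale $\rho^2/\sqrt\la$, where the Gaussian weight is negligible outside $B_\rho$.

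\medskip

The ingredients have a history. The frequency is Poon's \cite{Po}, and its differentiation is the logarithmic convexity argument of Agmon and Nirenberg \cite{AN}. For the extension problem it was developed by Stinga and Torrea \cite{ST} and by Banerjee and Garofalo \cite{BG}. Our Hilbert space setting is close to that of Felli, Primo and Siclari \cite{FPS}. Starting at a time distance inversely proportional to the expected vanishing order is a device of Escauriaza, Fern\'andez and Vessella \cite{EFV} and of Camliyurt and Kukavica \cite{CK}; the latter also select the centre of the Gaussian by averaging, in space rather than in time. The Hermite--Laguerre eigenfunctions describe blow-up limits in the work of Audrito and Terracini \cite{AT}; see also \cite{SWWY} for Hermite expansions of $H^s$ itself. Recovering spectral components from boundary values is in the spirit of Fattorini and Russell \cite{FR}. What we add is the use of Step 2 in place of a boundary Carleman estimate or a blow-up, and the observation that Step 1 already gives the power $1/2s$.

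Section \ref{s:pre} states the standard facts that we quote and proves three elementary lemmas. Section \ref{s:proof} carries out the three steps.

\section{Notations and preliminaries}\label{s:pre}

We set $a=1-2s\in(-1,0]$ and write $X=(x,y)\in\R^{n+1}_+=\R^n\times(0,\infty)$. The operators $\n$ and $\dv$ act in $X$. The letters $c,C$ denote positive constants that depend only on $n$ and $s$ and may change from one occurrence to the next.

The operator $H^s$ is the Fourier multiplier $\zeta^s$, where $\zeta=|\xi|^2+i\omega$ and $(\xi,\omega)$ is dual to $(x,t)$. The extension of $u\in\Dom(H^s)$ is
\begin{equation}\label{poisson}
U(x,y,t)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty\tau^{-1-s}e^{-y^2/4\tau}\,\big(e^{\tau\Delta}u(\cdot,t-\tau)\big)(x)\,d\tau .
\end{equation}
The integral converges absolutely at every point, because $\|e^{\tau\Delta}f\|_{L^\infty}\le C\tau^{-n/4}\|f\|_{L^2}$. By the extension theorem of \cite{NS,ST} (see also \cite[Section 3]{BG}), $U$ is smooth for $y>0$ and, with a constant $c_s>0$,
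\begin{equation}\label{ext}
\begin{cases}
y^aU_t=\dv(y^a\n U)&\text{for }y>0,\\
U\to u\ \text{ and }\ -y^aU_y\to c_sH^su&\text{in }L^2(\R^{n+1})\text{ as }y\to0 .
\end{cases}
\end{equation}
On the Fourier side, $\hat U=\Phi(y\sqrt\zeta)\,\hat u$, where $\Phi(z)=2^{1-s}z^sK_s(z)/\Gamma(s)$ and $K_s$ is the Macdonald function. For $|\arg z|\le\pi/4$ one has $|\Phi(z)|\le1$ and $|\Phi(z)|+|z^a\Phi'(z)|\le Ce^{-|z|/2}$. Plancherel's theorem therefore gives
\begin{equation}\label{L2}
\sup_{y>0}\|U(\cdot,y,\cdot)\|_{L^2(\R^{n+1})}\le\|u\|_{L^2(\R^{n+1})},\qquad
\int|\n U|^2y^a\,dX\,dt\le C\int|\zeta|^s|\hat u|^2<\infty .
\end{equation}

The following qualitative statement is all the regularity we need.

\begin{lemma}\label{reg}
Let $u$ solve \eqref{eq}, and let $Z$ be one of $U$, $U_t$, $X\cdot\n U$. Then for every $\delta>0$
\begin{equation}\label{fin}
\int_{\R^{n+1}_+\times\R}\big(Z^2+|\n Z|^2\big)e^{-\delta|X|^2}y^a\,dX\,dt<\infty .
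\end{equation}
\end{lemma}

\begin{proof}
Multiplication by $V$ is bounded on the Sobolev space $W^{\kappa,2}(\R^{n+1})$ for $0\le\kappa\le1$, and $1+|\zeta|^s\ge c(1+|\xi|+|\omega|)^{1/2}$. For such $\kappa$, equation \eqref{eq} thus improves $u\in W^{\kappa,2}$ to $u\in W^{\kappa+1/2,2}$. Two applications give $u\in W^{1,2}$, and then $H^su=Vu\in W^{1,2}$. Hence $u_t$ and $u_{x_i}$ belong to $\Dom(H^s)$, and their extensions are $U_t$ and $U_{x_i}$.

By \eqref{L2}, \eqref{fin} holds for $U$, $U_t$ and $U_{x_i}$. Polynomial factors are absorbed by the Gaussian, so it holds for $x_iU_{x_i}$. It also holds for $yU_y$, since $\partial_{x_i}(yU_y)=y\,\partial_yU_{x_i}$ and, by \eqref{ext}, $\partial_y(yU_y)=(1-a)U_y+y(U_t-\Delta_xU)$.
\end{proof}

Let $\gamma$ and $\nu$ be the probability measures
\[
d\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}dx\ \text{ on }\R^n,\qquad d\nu=c_\nu\,y^ae^{-y^2/2}dy\ \text{ on }(0,\infty),
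\]
and let $\mu=\gamma\otimes\nu$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $\|\cdot\|_\gamma$ for the norm of $L^2(\gamma)$. Let $\W$ be the Hilbert space of functions $f$ on $\R^{n+1}_+$ with $f,\n f\in L^2(\mu)$. Functions of bounded support are dense in $\W$. Since $y^a\ge1$ on $(0,1)$, each $f\in\W$ has a trace $Tf=\lim_{y\to0}f(\cdot,y)$ in $L^2(\gamma)$.

The next lemma combines the usual trace inequality with a parameter (compare \cite{Ru}) and the Gaussian Hardy inequality (compare \cite{EFV}).

\begin{lemma}\label{trace}
For $\la\ge1$ and $f\in\W$,
\[
\int(\la+|x|^2)^s(Tf)^2\,d\gamma\le C\big(\la\|f\|^2+\|\n f\|^2\big).
\]
\end{lemma}

\begin{proof}
In one variable, $g(0)^2\le C\int_0^1(g^2+g'^2)y^ady$. Applied to $g(y/\sqrt\kappa)$ with $\kappa\ge1$, this gives $\kappa^sg(0)^2\le C\int(\kappa g^2+g'^2)\,d\nu$. Take $g=f(x,\cdot)$ and $\kappa=\la+|x|^2$, and integrate against $\gamma$. It remains to bound $\||x|f\|^2$ by $C(\|f\|^2+\|\n f\|^2)$. By density we may assume that $f$ has bounded support. Integration by parts in $x$ then gives
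\[
\||x|f\|^2=n\|f\|^2+2\langle f,x\cdot\n_xf\rangle\le n\|f\|^2+\tfrac12\||x|f\|^2+2\|\n f\|^2.\qedhere
\]
\end{proof}

We recall some classical facts on orthogonal polynomials \cite[Chapter V]{Sz}. The normalized Hermite polynomials $p_\alpha$ form an orthonormal basis of $L^2(\gamma)$, and $\Delta p_\alpha-x\cdot\n p_\alpha=-|\alpha|p_\alpha$. The Laguerre polynomials $L_j^{(-s)}(y^2/2)$, $j\ge0$, form an orthogonal basis of $L^2(\nu)$ and solve $\ell''+(a/y-y)\ell'=-2j\ell$. Both the value at $0$ and the squared norm of the $j$-th one equal $\binom{j-s}{j}$. Its normalization $\ell_j$ therefore satisfies
\begin{equation}\label{lag}
\frac{1-s}{j+1}\ \le\ \ell_j(0)^2=\prod_{i=1}^j\Big(1-\frac si\Big)\ \le\ 1 ,
\end{equation}
where the lower bound comes from $1-s/i\ge1-1/i$ for $i\ge2$. Let $E_k$ be the span of the products $p_\alpha(x)\ell_j(y)$ with $|\alpha|+2j=k$. Then $L^2(\mu)$ is the orthogonal sum of the spaces $E_k$, $k\ge0$.

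\begin{lemma}\label{spec}
For $P\in E_k$ and $\vf\in\W$,
\begin{equation}\label{eig}
\langle\n P,\n\vf\rangle=k\langle P,\vf\rangle,\qquad\quad \frac{1-s}{k+1}\,\|P\|^2\le\|TP\|_\gamma^2\le\|P\|^2 .
\end{equation}
If $f\in\W$, its expansion $f=\sum P_k$, $P_k\in E_k$, converges in $\W$, and $\|\n f\|^2=\sum k\|P_k\|^2$.
\end{lemma}

\begin{proof}
The identity in \eqref{eig} is an integration by parts, with no boundary term because $y^aP_y=O(y^{1+a})$. It shows that the $E_k$ are also orthogonal in $\W$, and that $P_k$ is the projection of $f$ onto $E_k$ in $\W$. This proves the last assertion.

Now write $P=\sum c_\alpha p_\alpha\ell_{j(\alpha)}$, noting that $j(\alpha)=(k-|\alpha|)/2$ is determined by $\alpha$. Then $\|P\|^2=\sum c_\alpha^2$ and $\|TP\|_\gamma^2=\sum c_\alpha^2\,\ell_{j(\alpha)}(0)^2$, and \eqref{lag} applies.
\end{proof}

Finally we quote the two-constants theorem \cite[Section 4.3]{Ra} for the unit disc slit along $[1/e,1)$. There is an absolute constant $\theta\in(0,1)$ such that every holomorphic function $F$ on the unit disc with $|F|\le1$ satisfies
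\begin{equation}\label{two}
\max_{|z|=1/4}|F(z)|\le\Big(\sup_{[1/e,1)}|F|\Big)^\theta .
\end{equation}
Here $\theta$ is the minimum, over $|z|=1/4$, of the harmonic measure of the slit.

\section{Proof of the main result}\label{s:proof}

From now on $u$ is as in Theorem \ref{main}.

\subsection{The frequency in similarity variables}
Given $t_0\in\R$ and $\la\ge1$, define for $\sigma\ge0$
\[
r=\frac{e^{-\sigma}}{\sqrt\la},\qquad w(X,\sigma)=U\Big(rX,t_0-\frac{r^2}2\Big),\qquad q(x,\sigma)=c_sc_\nu\,r^{2s}\,V\Big(rx,t_0-\frac{r^2}2\Big).
\]
A prime will denote $\partial_\sigma$. The function $w'$ is $r^2U_t-X\cdot\n U$ evaluated at $(rX,t_0-r^2/2)$. By Lemma \ref{reg}, $w$ and $w'$ belong to $L^2(I;\W)$ for every bounded interval $I\subset[0,\infty)$. Hence $\sigma\mapsto w(\sigma)$ is locally absolutely continuous with values in $\W$.

Let $G$ be the density of $\mu$. By \eqref{ext} we have $Gw'=\dv(G\n w)$ and $Tw=u(rx,t_0-r^2/2)$, and $-c_\nu y^aw_y$ tends to $q\,Tw$ as $y\to0$. Test the equation on $\{y>\delta\}$ against a function of bounded support and let $\delta\to0$. By density we obtain, for almost every $\sigma$,
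\begin{equation}\label{weak}
\langle w',\vf\rangle+\langle\n w,\n\vf\rangle=\int q\,Tw\,T\vf\,d\gamma\qquad\text{for all }\vf\in\W .
\end{equation}
Define the height, the energy and, where $h>0$, the shifted frequency by
\[
h=\|w\|^2,\qquad D=\|\n w\|^2-\int q\,(Tw)^2d\gamma,\qquad N=\la+\frac Dh .
\]

\begin{lemma}\label{freq}
There is $C_0=C_0(n,s)\ge1$ such that the following hold for all $t_0\in\R$ and all $\la\ge C_0(1+\|V\|_{C^1}^{1/2s})$.
\begin{enumerate}
\item[(a)] $|q|\le\la$, and $\la h+D\ge\frac12(\la h+\|\n w\|^2)$.
\item[(b)] $h'=-2D$, and $e^{-2\la\sigma}h$ is nonincreasing.
\item[(c)] If $0\le\sigma_1\le\sigma_2$ and $h(\sigma_2)>0$, then $N(\sigma_2)\le eN(\sigma_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|q|\le C\|V\|_{C^1}\la^{-s}$, which is at most $\la$ for $C_0$ large. Since $2s\ge1$,
\[
|q|+|q'|\le C\|V\|_{C^1}\,r^{2s}(1+r|x|)\le C\|V\|_{C^1}\,\la^{-2s}e^{-\sigma}(\la+|x|^2)^s .
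\]
For $C_0$ large, Lemma \ref{trace} then gives
\begin{equation}\label{small}
\int\big(|q|+|q'|\big)(Tf)^2d\gamma\le\tfrac12e^{-\sigma}\big(\la\|f\|^2+\|\n f\|^2\big),\qquad f\in\W .
\end{equation}
This proves (a), and shows that $D$ is locally absolutely continuous. Taking $\vf=w$ and $\vf=w'$ in \eqref{weak}, we find
\[
h'=2\langle w',w\rangle=-2D,\qquad D'=-2\|w'\|^2-\int q'(Tw)^2d\gamma .
\]
The first identity and (a) give (b). In (c) we thus have $h>0$ on $[0,\sigma_2]$. On this interval the Cauchy--Schwarz inequality, \eqref{small} and (a) give
\[
N'=\frac{2\big(\langle w',w\rangle^2-\|w'\|^2\|w\|^2\big)}{h^2}-\frac1h\int q'(Tw)^2d\gamma\le e^{-\sigma}N .
\]
Since $N>0$ and $\int_0^\infty e^{-\sigma}d\sigma=1$, (c) follows.
\end{proof}

\subsection{The lower bound in the bulk}
We first check that $m$ does not vanish. This can also be read off from the unique continuation theorems of \cite{BG,BG2}, but a direct argument is short.

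\begin{lemma}\label{pos}
We have $m>0$.
\end{lemma}

\begin{proof}
Otherwise $U(x,y,0)=0$ for $x\in B_{1/2}$ and $0<y<1/2$. After the substitution $\tau\mapsto1/\tau$, the integral in \eqref{poisson} is a Laplace transform in the variable $y^2/4$. It vanishes on an interval, so its integrand vanishes almost everywhere. Thus, for almost every $\tau>0$, the real-analytic function $e^{\tau\Delta}u(\cdot,-\tau)$ vanishes on $B_{1/2}$, and hence on $\R^n$. Since $e^{\tau\Delta}$ is injective, $u=0$ for $t<0$. By \eqref{poisson}, $U(\cdot,0)\equiv0$.

Fix $\la$ as in Lemma \ref{freq}. Part (b) of that lemma, with $t_0=t+\frac1{2\la}$, shows that if $U$ vanishes identically at a time $t$, then it does so at all times in $[t,t+\frac1{2\la})$. Hence $U=0$ for all $t\ge0$, and $u\equiv0$, a contradiction.
\end{proof}

For the rest of the paper we fix
\[
\la=C_0\big(1+\|V\|_{C^1}^{1/2s}\big)+\log^+\frac1m .
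\]
Then $m\ge e^{-\la}$. Since $\la\ge1$, constants and fixed powers of $\la$ can be absorbed into factors $e^{C\la}$.

\begin{lemma}\label{bulk}
There is $t_0\in(-1,2)$ such that for all $\sigma\ge1$
\[
h(\sigma)\ge e^{-C\la\sigma}\qquad\text{and}\qquad\|\n w(\sigma)\|^2\le C\la\,h(\sigma).
\]
\end{lemma}

\begin{proof}
Regard $h(0)$ and $h(1)$ as functions of $t_0$. The first bound in \eqref{L2} gives $\int_\R h(0)\,dt_0\le\la^{n/2}$. At $\sigma=1$ we have $r^{-2}=e^2\la\le8\la$, and so
\[
\int_{-1}^2h(1)\,dt_0=c\,r^{-n-1-a}\int_{-1}^2\int U\Big(X,t_0-\frac{r^2}2\Big)^2e^{-|X|^2/(2r^2)}y^a\,dX\,dt_0\ge c\,e^{-4\la}m\ge c\,e^{-5\la}.
\]
Comparing the two integrals, we find $t_0\in(-1,2)$ with
\begin{equation}\label{start}
h(1)\ge e^{-C\la}\big(1+h(0)\big).
\end{equation}
By Lemma \ref{freq}(b), the set where $h>0$ is an interval $[0,\sigma^*)$ with $\sigma^*>1$, and $(\log h)'=2\la-2N$ on it. For $1\le\sigma<\sigma^*$, Lemma \ref{freq}(c) and \eqref{start} give
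\[
N(\sigma)\le e\int_0^1N=e\Big(\la+\frac12\log\frac{h(0)}{h(1)}\Big)\le C\la .
\]
Integrating $(\log h)'\ge-C\la$ from $1$, and using \eqref{start} again, we get $h(\sigma)\ge e^{-C\la\sigma}$ on $[1,\sigma^*)$. By continuity this forces $\sigma^*=\infty$. Finally, $\|\n w\|^2\le2Nh$ by Lemma \ref{freq}(a).
\end{proof}

\subsection{From the bulk to the boundary}
We now fix $t_0$ as in Lemma \ref{bulk}.

\begin{lemma}\label{bdry}
For every $L\ge1$,
\[
\int_L^{L+1}\|Tw\|_\gamma^2\,d\sigma\ge e^{-C\la}h(L).
\]
\end{lemma}

\begin{proof}
The proof uses only \eqref{weak}, $|q|\le\la$ and $\|\n w(L)\|^2\le C\la h(L)$, so we may multiply $w$ by a constant and assume $h(L)=1$. Denote the integral in the statement by $\ve^2$. Expand $w(L)=\sum P_k$ as in Lemma \ref{spec}. Then $\sum\|P_k\|^2=1$ and $\sum k\|P_k\|^2\le C\la$. Doubling the constant, we get
\begin{equation}\label{half}
\sum_{k\le C\la}\|P_k\|^2\ge\frac12 .
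\end{equation}
We shall bound each $\|P_k\|$ in terms of $\ve$.

We first remove the potential. For $\sigma\ge L$ let $v(\sigma)=\sum e^{-k(\sigma-L)}P_k$. By Lemma \ref{spec}, the series converges in $\W$ uniformly in $\sigma$, we have $v'\in L^2((L,\infty);L^2(\mu))$, and $v$ satisfies \eqref{weak} with $q=0$. The difference $g=w-v$ vanishes at $\sigma=L$. Testing its equation with $g$, and using Lemma \ref{trace} with parameter $1$, we get
\[
\tfrac12\big(\|g\|^2\big)'+\|\n g\|^2\le\la\|Tw\|_\gamma\|Tg\|_\gamma\le C\la^2\|Tw\|_\gamma^2+\tfrac12\big(\|g\|^2+\|\n g\|^2\big).
\]
Gronwall's inequality gives $\int_L^{L+1}(\|g\|^2+\|\n g\|^2)\,d\sigma\le C\la^2\ve^2$. Since $Tv=Tw-Tg$, Lemma \ref{trace} yields
\begin{equation}\label{Tv}
\int_L^{L+1}\|Tv\|_\gamma^2\,d\sigma\le C\la^2\ve^2 .
\end{equation}

Next take a unit vector $\psi\in L^2(\gamma)$, and set
\[
b_k=\int\psi\,TP_k\,d\gamma,\qquad F(z)=\frac13\sum_{k\ge0}b_k\,\frac{1-z^{k+1}}{k+1}.
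\]
By \eqref{eig}, $\sum b_k^2\le1$. Hence $F$ is holomorphic on the unit disc, and $|F|\le\frac23(\pi^2/6)^{1/2}<1$. For $0<\tau\le1$, termwise integration and \eqref{Tv} give
\[
|F(e^{-\tau})|=\frac13\,\bigg|\int_0^\tau e^{-\sigma}\int\psi\,Tv(L+\sigma)\,d\gamma\,d\sigma\bigg|\le C\la\ve .
\]
By \eqref{two}, $|F|\le C(\la\ve)^\theta$ on $|z|=1/4$. Cauchy's estimate then gives $|b_k|\le C(k+1)4^k(\la\ve)^\theta$. Since $\psi$ is arbitrary, $\|TP_k\|_\gamma$ obeys the same bound, and the lower bound in \eqref{eig} implies
\[
\|P_k\|\le C\,5^k(\la\ve)^\theta\qquad\text{for all }k\ge0 .
\]
Inserting this in \eqref{half} gives $1\le e^{C\la}\ve^{2\theta}$, and so $\ve^2\ge e^{-C\la}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{pos} shows that $m>0$. Let $0<\rho\le1/2$ and $L=2\log(1/\rho)\ge1$. Lemmas \ref{bulk} and \ref{bdry} give
\[
\int_L^{L+1}\|Tw\|_\gamma^2\,d\sigma\ge\rho^{C\la}.
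\]
For $L\le\sigma\le L+1$ we have $\rho^2/(e\sqrt\la)\le r\le\rho^2/\sqrt\la$, so $e^{-|x|^2/(2r^2)}\le e^{-\la/(2\rho^2)}$ outside $B_\rho$. The time $t=t_0-r^2/2$ runs over an interval $J\subset(-2,2)$, and $dt=r^2d\sigma$. Using $\|u\|_{L^2(\R^{n+1})}\le1$, we find
\[
\int_L^{L+1}\|Tw\|_\gamma^2\,d\sigma\le\int_J\int_{\R^n}\frac{e^{-|x|^2/(2r^2)}}{r^{n+2}}\,u^2\,dx\,dt
\le\Big(\frac{e\sqrt\la}{\rho^2}\Big)^{n+2}\Big(\|u\|_{L^2(B_\rho\times(-2,2))}^2+e^{-\la/(2\rho^2)}\Big).
\]
The first factor on the right is at most $\rho^{-C\la}$. Hence there is $M=M(n,s)$ such that
\[
\rho^{M\la}\le\|u\|_{L^2(B_\rho\times(-2,2))}^2+e^{-\la/(2\rho^2)}.
\]
Choose $\rho_0=\rho_0(n,s)\le1/2$ so that $e^{-1/(2\rho^2)}\le\frac12\rho^{M}$ for $\rho\le\rho_0$. For such $\rho$ the last term is at most $\frac12\rho^{M\la}$, because $\la\ge1$. Therefore
\[
\|u\|_{L^2(B_\rho\times(-2,2))}^2\ge\tfrac12\rho^{M\la}\ge\rho^{(M+1)\la},
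\]
and the theorem follows from the definition of $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $C$ and $A$ from Theorem \ref{main2}, put $C_1=C$ and $C_2=1+C\big(1+\log^+\frac1m\big)$, so that $A_0=A+1$. If $\rho\le\min\{\rho_0,1/C_1\}$ and $B_\rho\times(-2,2)$ has measure at most $1$, then
\[
\|u\|_{C^2(B_\rho\times(-2,2))}\ge\|u\|_{L^\infty(B_\rho\times(-2,2))}\ge\|u\|_{L^2(B_\rho\times(-2,2))}\ge\rho^A\ge C_1\rho^{A_0}.\qedhere
\]
\end{proof}

\end{document}
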